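\documentclass[prd,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\sv}{\sigma v}
\newcommand{\svo}{(\sigma v)_0}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\cms}{\mathrm{cm^3\,s^{-1}}}

\begin{document}
\title{A floor on dark matter annihilation from off-shell final states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calculations in individual models have shown that final states with a virtual massive particle can change both the relic density and the present annihilation rate of dark matter. We prove that, for $s$-wave annihilation near a threshold, these effects obey two model-independent inequalities. If the products have width $\Gamma$, the rate averaged over temperatures below $T$ exceeds the present rate by at most a factor $1.65+1.19\,T/\Gamma$, for any mass splitting and any force between the products. In addition, the off-shell contribution to that average is at most $1.65$ times the off-shell rate today, for any width. The coefficient of $T/\Gamma$ in the first inequality and the constant in the second are optimal. In the threshold approximation, a thermal relic must therefore have a present rate above $4\times10^{-27}\,\cms$ if it annihilates into $WW$ or $ZZ$, and above $1.7\times10^{-27}\,\cms$ if it annihilates into $t\bar t$, toponium included. Weaker bounds with exact final-state kinematics are derived for the singlet scalar and for the bino.
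\end{abstract}
\maketitle

\section{Introduction}
The observed dark matter density fixes an average of the annihilation rate in the early Universe, whereas indirect searches probe the rate at nearly zero velocity. Below a particle threshold the two can be very different. Thermal motion opens the heavy channel at freeze-out, but its two-body rate is exponentially small today \cite{Griest,DAgnolo}. Since the heavy particles are unstable, the channel never closes completely, and one would like to know how small the present rate can really be.

Annihilation through a virtual $W$ or top quark was considered in \cite{Chen,Hosotani}. In \cite{Yaguna}, Yaguna found in two examples, the singlet model and the MSSM, that it can lower the relic density by more than a factor of two and raise the present rate by up to two orders of magnitude. Such final states have since been computed in many models \cite{LopezHonorez,Cline,Jackson,Bringmann} and have been automated \cite{micromegas}. Forces between the annihilation products were added in \cite{Cui,Wang}. The most complete treatment of the threshold region is that of Abe, Sato and Yamanaka \cite{Abe}. They describe off-shell states, bound states and the final-state Sommerfeld effect with one Green's function, which they evaluate for Coulomb and Hulth\'en potentials. For a single $s$-channel resonance, the relation between the early and late rates is also well understood \cite{Gondolo,Ibe}. In that case the proportionality of their ratio to the width can be read off from the narrow-width formulas of \cite{Bernreuther}.

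Each of these results refers to a chosen spectrum of final states. In this paper we derive inequalities that hold for every spectrum and every width, and which, to our knowledge, are new. The first gives a floor on the present rate of a thermal relic. The second shows that a large off-shell correction to the relic density forces a present rate of thermal size. Both cover every potential in the formalism of \cite{Abe}, and hence the toponium effects left out in \cite{Yaguna}. We then return to the two models of \cite{Yaguna} and obtain bounds without expanding around the threshold. All the derivations are analytic.

\section{Off-shell final states}
Consider self-conjugate dark matter of mass $m$, and let $E=\sqrt s-2m$. We suppose that it annihilates in the $s$ wave, through a short-range interaction, into a pair of particles of mass $M$ and width $\Gamma$. Near threshold, the sum over final states in which none, one or both of these particles are virtual is \cite{Fadin,Abe}
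\begin{equation}
\sv(E)=B+\mathrm{Im}\,\langle\psi|(H-E-i\gamma)^{-1}|\psi\rangle ,
\label{eq:green}
\end{equation}
with $\gamma=\Gamma$; see Eq.~(2.16) of \cite{Abe}. Here $H$ is the Hamiltonian of the pair, including the rest energy $2M-2m$, and $\psi$ is the state created by the annihilation vertex. We have added a constant $B\ge0$ for $s$-wave channels far above their thresholds, such as $b\bar b$. We call (\ref{eq:green}) the threshold approximation. It neglects the energy dependence of the vertex and of the width.

All we need to know about $H$ is that it is self-adjoint. The spectral theorem gives a positive measure $\nu$ such that
\begin{equation}
\sv(E)=B+\int d\nu(\epsilon)\,\frac{\gamma}{(E-\epsilon)^2+\gamma^2}.
\label{eq:spectral}
\end{equation}
The on-shell rate, denoted by a subscript 2, is the zero-width limit $\sigma_2v\,dE=B\,dE+\pi\,d\nu(E)$. The present rate is $\svo\equiv\sv(0)$, as long as $\gamma$ is large compared with halo kinetic energies. Its part $\svo-B$ comes from the heavy channel, and is entirely off shell if that channel lies above $2m$.

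The relic density depends on the thermal rate integrated over temperature. For a Maxwell distribution, $(2/\sqrt\pi)\,T^{-3/2}\sqrt E\,e^{-E/T}$, the temperature integral can be done first:
\begin{align}
J(T)&\equiv\frac1T\int_0^T\!dT'\,\langle\sv\rangle_{T'}
=\int_0^\infty\!dE\,P_T(E)\,\sv(E),\label{eq:J}\\
P_T(E)&=\frac2T\,\erfc\sqrt{E/T}.\nonumber
\end{align}
The weight $P_T$, familiar from narrow resonances \cite{Gondolo,Bernreuther}, has unit integral. We set it to zero for $E<0$, and write $J_2$ for the average of the on-shell rate.

The observed abundance bounds $J$ from below. In a standard cosmology the yield obeys \cite{Gondolo}
\[
\frac{dY}{dT}=\sqrt{\frac{\pi}{45}}\,M_{\rm Pl}\,g_*^{1/2}\langle\sv\rangle\,(Y^2-Y_{\rm eq}^2).
\]
We divide by $Y^2$, drop the inverse reactions, integrate, and use $Y(T)\ge Y_{\rm eq}(T)$. This gives
\begin{equation}
\frac1{Y_0}-\frac1{Y_{\rm eq}(T)}\le\sqrt{\frac\pi{45}}\,M_{\rm Pl}\,g^{1/2}_{*,\max}\,T\,J(T).
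\end{equation}
The value $\Omega h^2=0.120$ \cite{Planck} corresponds to $mY_0=4.37\times10^{-10}$~GeV. For $60~\text{GeV}\le m\le175$~GeV and $T=m/20$, we have $g_{*,\max}^{1/2}<9.5$ and $Y_{\rm eq}>3\times10^{-10}>40\,Y_0$. Hence
\begin{equation}
J(m/20)\ge J_*\equiv1.69\times10^{-26}\,\cms .
\label{eq:Jstar}
\end{equation}
This step does not assume that freeze-out is sudden, or that it happens at $m/20$.

\section{Bounds on the annihilation rate}
Our main result is that every rate of the form (\ref{eq:spectral}) satisfies, for all $T>0$ and $\gamma>0$,
\begin{align}
J&\le\Big(c+a\,\frac T\gamma\Big)\,\svo ,\label{eq:A}\\
J-J_2&\le c\,\big[\svo-B\big].\label{eq:B}
\end{align}
The constants are
\begin{align}
a&=2\pi\max_{y>0}\;y^2\erfc\sqrt y\simeq1.185,\nonumber\\
c&=\max_{y>0}\;Q(y)\simeq1.645,\label{eq:constants}\\
Q(y)&\equiv4y^{3/2}D(\sqrt y)-2y,\nonumber
\end{align}
where $D(x)=e^{-x^2}\int_0^xe^{z^2}dz$ is Dawson's integral. The maxima lie at $y\simeq1.64$ and $y\simeq3.82$, respectively. Neither $a$ in (\ref{eq:A}) nor $c$ in (\ref{eq:B}) can be replaced by a smaller number.

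\emph{Derivation.} We use units in which $T=1$ and write $P=P_1$. Define the positive measure $d\omega=\gamma\,d\nu/(\epsilon^2+\gamma^2)$ and the function
\[
R(\epsilon)=\int_0^\infty dE\,P(E)\,\frac{\epsilon^2+\gamma^2}{(E-\epsilon)^2+\gamma^2}.
\]
Then
\begin{gather*}
\svo-B=\int d\omega,\qquad J-B=\int R\,d\omega,\\
J_2-B=\frac\pi\gamma\int(\epsilon^2+\gamma^2)P(\epsilon)\,d\omega .
\end{gather*}
Since $\pi\epsilon^2P(\epsilon)\le a$ and $c>1$, both inequalities follow from
\begin{equation}
R(\epsilon)\le c+\frac\pi\gamma\,\epsilon^2P(\epsilon).
\label{eq:key}
\end{equation}

For $\epsilon\le0$ we have $R\le1$, so (\ref{eq:key}) holds. For $\epsilon>0$ we put $E=\epsilon\pm u$ and obtain the identity
\begin{gather}
R-1-\frac\pi\gamma\epsilon^2P(\epsilon)=\int_0^\infty\frac{N(u)\,du}{u^2+\gamma^2},\label{eq:identity}\\
N(u)=(\epsilon^2-u^2)\big[P(\epsilon+u)+P(\epsilon-u)\big]-2\epsilon^2P(\epsilon).\nonumber
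\end{gather}
We will show that $N$ changes sign at most once, from positive to negative. This will allow us to remove $\gamma$ from the right-hand side.

Clearly $N<0$ for $u\ge\epsilon$. For $u<\epsilon$ we expand
\[
\varphi(\xi)\equiv P\big(\epsilon(1-\xi)\big)=\sum_{n\ge0}\beta_n\xi^n,\qquad|\xi|<1 .
\]
The derivative is $\varphi'=2\sqrt{\epsilon/\pi}\,(1-\xi)^{-1/2}e^{-\epsilon(1-\xi)}$. Hence all the $\beta_n$ are positive, and
\[
\varphi''=\Big[\epsilon+\frac1{2(1-\xi)}\Big]\varphi' .
\]
Comparing coefficients, before and after multiplying by $1-\xi$, gives
\begin{align}
(n+1)\beta_{n+1}&\ge\epsilon\beta_n,\label{eq:rec1}\\
(n+1)(n+2)\beta_{n+2}&=(n+1)\big(n+\epsilon+\tfrac12\big)\beta_{n+1}\nonumber\\
&\quad-n\epsilon\beta_n .\label{eq:rec2}
\end{align}
The case $n=0$ of (\ref{eq:rec1}) is the standard inequality $\erfc x\le e^{-x^2}/(x\sqrt\pi)$.

Suppose that $\beta_{n+1}\le\beta_n$. Then $\epsilon\le n+1$ by (\ref{eq:rec1}), and the right-hand side of (\ref{eq:rec2}) is at most
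\[
\big[(n+1)(n+\tfrac12)+\epsilon\big]\beta_{n+1}\le(n+1)(n+\tfrac32)\beta_{n+1}.
\]
Thus $\beta_{n+2}<\beta_{n+1}$, so once the sequence stops increasing it decreases forever. It must stop increasing, because $\sum\beta_n=P(0^+)=2$. It follows that the coefficients in
\[
N(u)=2\epsilon^2\sum_{n\ge1}(\beta_{2n}-\beta_{2n-2})\,(u/\epsilon)^{2n}
\]
are nonnegative below some index $n_0$ and nonpositive from $n_0$ on. Therefore $N(u)/u^{2n_0}$ is nonincreasing on $(0,\epsilon)$. There is then a $u_0\in[0,\epsilon]$ with $N\ge0$ below $u_0$ and $N\le0$ above it.

Since $u^2/(u^2+\gamma^2)$ increases with $u$, this sign pattern implies
\begin{equation}
\int_0^\infty\frac{N\,du}{u^2+\gamma^2}\le\frac{u_0^2}{u_0^2+\gamma^2}\int_0^\infty\frac{N\,du}{u^2}.
\label{eq:compare}
\end{equation}
The last integral converges because $N=O(u^2)$ at small $u$. We integrate by parts, keeping the jump of $P$ at the origin:
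\begin{align}
\int_0^\infty\frac{N\,du}{u^2}&=\epsilon^2\Big[\mathrm{PV}\!\!\int_0^\infty\frac{P'(E)\,dE}{E-\epsilon}-\frac2\epsilon\Big]-1\nonumber\\
&=Q(\epsilon)-1 .\label{eq:Q}
\end{align}
The second line uses $P'=-2e^{-E}/\sqrt{\pi E}$, the substitution $E=z^2$, and $\mathrm{PV}\!\int_{-\infty}^\infty e^{-z^2}dz/(z-x)=-2\sqrt\pi D(x)$. Equations (\ref{eq:identity}), (\ref{eq:compare}) and (\ref{eq:Q}) give $R-\pi\epsilon^2P/\gamma\le\max\{1,Q(\epsilon)\}\le c$, which proves (\ref{eq:key}).

To see that the constants are optimal, take $B=0$ and a single level at $\epsilon>0$, and let $\gamma\to0$. The right-hand side of (\ref{eq:identity}) tends to $Q(\epsilon)-1$ by dominated convergence. Hence $\gamma J/\svo\to\pi\epsilon^2P(\epsilon)$ and $(J-J_2)/\svo\to Q(\epsilon)$. Placing the level at either maximum in (\ref{eq:constants}) completes the derivation.

\begin{table}[b]
\begin{tabular}{|c|c|c|c|c|}
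\hline
Channel & $M$ (GeV) & $\Gamma$ (GeV) & $J/\svo$ & $\svo$ ($\cms$)\\
\hline
$WW$ & $80.4$ & $2.085$ & $<4.0$ & $>4.2\times10^{-27}$\\
$ZZ$ & $91.2$ & $2.495$ & $<3.9$ & $>4.3\times10^{-27}$\\
$t\bar t$ & $172.5$ & $1.3$ & $<9.6$ & $>1.7\times10^{-27}$\\
\hline
\end{tabular}
\caption{Bounds for a thermal relic with $60~\text{GeV}\le m\le M$ in the threshold approximation, with $T=m/20$.\label{tab:floor}}
\end{table}

\emph{Consequences.} Combining (\ref{eq:A}) with (\ref{eq:Jstar}) gives the floor
\begin{equation}
\svo\ge\frac{1.69\times10^{-26}\,\cms}{1.65+0.06\,m/\Gamma},
\label{eq:floor}
\end{equation}
which is evaluated in Table~\ref{tab:floor}. The mass splitting has dropped out. A forbidden channel can suppress the present rate by one power of $\Gamma/T$ and no more, whatever bound states it contains.

Inequality (\ref{eq:B}) relates the two effects found in \cite{Yaguna}. In the usual freeze-out approximation, with a common freeze-out temperature $T$, the full and on-shell relic densities satisfy $\Omega/\Omega_2=J_2/J$. Therefore
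\begin{equation}
\frac{\svo-B}{J}\ge\frac1c\Big(1-\frac{\Omega}{\Omega_2}\Big).
\label{eq:link}
\end{equation}
If off-shell states halve the relic density, their rate today is at least $30\%$ of the thermal value $J$, however small the width. Conversely, $J_2\ge B$ gives $\Omega_2/\Omega-1\le c\,[\svo/B-1]$. The relative correction to $1/\Omega$ can thus exceed the relative correction to the present rate, but by no more than $65\%$.

\emph{Extensions.} The floor survives under weaker assumptions, in four ways.

(i) Several coupled channels or $s$-channel mediators may be present, with different widths. Then $\gamma$ in (\ref{eq:green}) becomes an operator $\hat\gamma$, equal to half the total decay rate. Suppose that $\hat\gamma\ge\gamma>0$, and let $\phi=(H-z-i\hat\gamma)^{-1}\psi$. The function $\mathrm{Im}\langle\psi|\phi\rangle=\langle\phi|(\hat\gamma+\mathrm{Im}\,z)|\phi\rangle$ is positive and harmonic for $\mathrm{Im}\,z>-\gamma$. Its Poisson--Herglotz representation is again (\ref{eq:spectral}), so (\ref{eq:A}) holds with the smallest half-width.

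(ii) A zero-range annihilation vertex may be treated to all orders. Rescattering of the dark matter pair, of relative momentum $k$, replaces the elastic amplitude $f$ by $f/(1-ikf)$. It divides the annihilation rate by $|1-ikf|^2$. This factor is at least one, because $\mathrm{Im}f\ge0$, and it equals one at $k=0$. Hence (\ref{eq:A}) is unchanged.

(iii) Each Lorentzian may have its own half-width, at least $\gamma$, and its own energy-dependent weight $W$ with $0\le W(E)\le e^{\kappa E}W(0)$, where $0\le\kappa T<1$. Let $r=1/(1-\kappa T)$. Since $e^y\erfc\sqrt y$ decreases, $e^{\kappa E}P_T(E)\le rP_{rT}(E)$. Applying (\ref{eq:key}) at temperature $rT$ gives
\begin{equation}
J\le r\Big(c+a\,\frac{rT}\gamma\Big)\svo .
\label{eq:weights}
\end{equation}

(iv) Kinetic equilibrium can fail for forbidden channels \cite{Liu}. With $u=E-\epsilon$ we have $\epsilon^2-u^2=E^2-2Eu$ and $2|u|\gamma\le u^2+\gamma^2$. Inserting these in the definition of $R$ shows that, for any normalized energy distribution $q(E)$,
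\[
\langle\sv\rangle_q\le\Big[1+\frac{\langle E\rangle_q+\pi\sup_EE^2q(E)}{\gamma}\Big]\svo .
\]
The suppression is again at most linear in the width.

\section{Singlet scalar dark matter}
We now show that the floor is not an artifact of the threshold approximation. The singlet annihilates through an $s$-channel Higgs boson, with $m_h=125$~GeV. Its rate is known numerically \cite{Cline}, so here it serves as a test of the method with two virtual bosons and exact kinematics. We take $m_h/2<m\le M_W$, with $2m-m_h$ large compared with the Higgs width.

Let $w=\sqrt s$, and let $v$ be the relative velocity in the center-of-mass frame. The standard doubly off-shell rate for $V=W,Z$ is \cite{Cline,Djouadi}
\begin{multline}
\sigma_Vv\propto\frac1{w^4(w^2-m_h^2)^2}\int_{\mu_1+\mu_2<w}\!\!d\mu_1d\mu_2\,\rho(\mu_1)\rho(\mu_2)\\
\times\Lambda^{1/2}\big(\Lambda+12\mu_1^2\mu_2^2\big),
\label{eq:singlet}
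\end{multline}
where $\rho(\mu)=\mu/|\mu^2-M_c^2|^2$, $M_c^2=M_V^2-iM_V\Gamma_V$, and
\begin{multline}
\Lambda=(w-\mu_1-\mu_2)(w+\mu_1-\mu_2)\\
\times(w-\mu_1+\mu_2)(w+\mu_1+\mu_2).
\label{eq:Lambda}
\end{multline}
Differentiation shows that $\rho$ decreases for $\mu\ge\mu_*\equiv(M_V^2+\Gamma_V^2/4)^{1/2}$.

To apply (\ref{eq:weights}) we need integration variables whose range does not depend on $w$. Define $\bar\mu=\min(\mu_2,\mu_*)$ and $\ell=w-\bar\mu$, and write
\[
\mu_1=y_1\ell,\qquad\mu_2=\bar\mu+y_2\ell .
\]
For $\mu_2<\mu_*$ we have $y_2=0$ and integrate over $0<\bar\mu<\mu_*$ and $0<y_1<1$, with Jacobian $\ell$. For $\mu_2>\mu_*$ we integrate over $y_1,y_2>0$ with $y_1+y_2<1$, with Jacobian $\ell^2$.

Now increase $w$ with the new variables held fixed. The factor $|\mu_1-M_c|^{-2}$ is a Lorentzian in $E$. Its half-width is $|\mathrm{Im}M_c|/y_1\ge\gamma$, where $\gamma\equiv|\mathrm{Im}M_c|\simeq\Gamma_V/2$. The remaining factors form its weight. Of these, $\rho(\mu_2)$ and $|\mu_1+M_c|^{-2}$ do not increase. The mass $\mu_1$ and the first two factors of $\Lambda$ are proportional to $\ell$. The last two factors of $\Lambda$ and $2\mu_2$ have the form $\alpha\ell+2\bar\mu$ with $0\le\alpha\le2$, so they grow no faster than $w$. Altogether, the weight grows no faster than $\ell^6/[w(w^2-m_h^2)^2]$.

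We can also use the relativistic thermal average \cite{Gondolo}, whose energy distribution is
\[
\frac{w^3\sqrt{w^2-4m^2}\,K_1(w/T)}{8m^4T\,K_2^2(m/T)} .
\]
The functions $\hat K_n(z)=\sqrt{2z/\pi}\,e^zK_n(z)$, $n=1,2$, decrease and satisfy $1\le\hat K_1\le\hat K_2$. This distribution is therefore at most the Maxwell one times $(w/2m)^{5/2}[(w+2m)/4m]^{1/2}$, a factor that we absorb in the weight. Using $w\ge2m>m_h$, the logarithmic derivative of the full weight is at most
\begin{multline*}
\frac6{w-\mu_*}-\frac2{w-m_h}+\frac32\Big(\frac1w-\frac1{w+m_h}\Big)\\
\le\frac{(\sqrt6-\sqrt2)^2}{m_h-\mu_*}+\frac3{4m_h}\equiv\kappa ,
\end{multline*}
where the first two terms were bounded by the Cauchy--Schwarz inequality.

Numerically, $\kappa\simeq0.030~\text{GeV}^{-1}$ for the $W$ and $0.038~\text{GeV}^{-1}$ for the $Z$. For $T\le M_W/20$, the factor in (\ref{eq:weights}) is then below $7.8$ and $7.3$, respectively. The rates into light fermions decrease with $E$ even after multiplication by the relativistic factor, so for them $J\le\svo$. We neglect the $hh$ and $t\bar t$ channels, whose thresholds lie at $E>22\,T$. Summing the tree-level channels gives
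\begin{equation}
\svo\ge J/8>2.1\times10^{-27}\,\cms
\end{equation}
throughout the mass range. The loss of a factor of two relative to Table~\ref{tab:floor} arises mainly because we used the width of only one of the two bosons.

\section{Neutralino dark matter}
The threshold approximation is least reliable for the top quark, because the width of a virtual top falls quickly as its mass approaches $M_W$. We therefore bound the three-body rate into $tWb$ directly, with the exact energy dependence of the width. As in \cite{Yaguna}, we work at tree level with one top quark on shell, which is appropriate for $\Delta\equiv2(m_t-m)\gg\Gamma_t$. We take $150~\text{GeV}\le m<m_t$ and neglect $m_b$.

A heavy right-handed stop couples the axial current of the bino to $\bar t\gamma^\alpha P_Rt$. The $s$-wave part of this interaction has total spin $0$. We treat at the same time a Dirac particle coupled through its vector current, which gives total spin $1$.

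The identity $P_L(\not\!p+m_t)\gamma^\alpha P_R=m_t\gamma^\alpha P_R$ removes the momentum from the numerator of the top propagator. For a virtual top of mass $\mu$, the integral over the $Wb$ phase space is proportional to $C(\mu)\not\!p$, where
\[
C(\mu)\propto(1-M_W^2/\mu^2)^2(\mu^2+2M_W^2),\qquad C(m_t)=1 .
\]
The remaining trace gives the tensor $p_1^\alpha p_2^\beta+p_1^\beta p_2^\alpha-g^{\alpha\beta}p_1\cdot p_2$. We fix the normalization by the narrow-width limit and add the two charge-conjugate states:
\begin{gather}
(\sigma_3v)_0=\frac2\pi\int d\mu^2\,\frac{m_t\Gamma_t\,C(\mu)\,S(2m,\mu)}{(\mu^2-m_t^2)^2+m_t^2\Gamma_t^2},\label{eq:top}\\
S(w,\mu)=F(w)\,\frac{|\mathbf p|}{w}\,f .\nonumber
\end{gather}
For spin $0$, $f=f_0\equiv E_1E_2-\mathbf p^2$ and $F\propto1/w^2$. For spin $1$, $f=3f_0+4\mathbf p^2$ and $F\propto1+2m^2/w^2$. The energies $E_{1,2}$ and the momentum $\mathbf p$ are those of two particles of masses $\mu$ and $m_t$ with total energy $w$. The two-body rate is $\sigma_2v(E)=S(2m+E,m_t)$.

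We compare a virtual top of mass $\mu=m_t-E$ today with a real pair at $w=2m+E$ in the early Universe. The allowed range is $\Delta\le E\le L\equiv m_t-M_W$, in which $\delta\equiv E/w<1/3$. From (\ref{eq:Lambda}) and $2m_t\ge w-E$, the squared ratio of the off-shell to the on-shell phase space factor is
\[
\Big(1-\frac{2E}{w+2m_t}\Big)\frac{1-2\delta}{(1-\delta)^4}
\ge\frac{(2-3\delta)(1-2\delta)}{(2-\delta)(1-\delta)^4}\ge1 .
\]
The last step holds because the numerator exceeds the denominator by $2\delta(1-\delta)^2(1-3\delta)+\delta^5$. The ratio of the two values of $\mathbf p^2$ is then at least $(1-\delta)^2\ge\mu/m_t$. Moreover, $f_0\ge\mu m_t$ off shell, $f_0=m_t^2$ on shell, and $F$ decreases. For both spins we conclude that $S(2m,\mu)\ge(\mu/m_t)\,\sigma_2v(E)$, and hence
\begin{equation}
(\sigma_3v)_0\ge\frac{\Gamma_t}\pi\int_\Delta^L\!dE\,\frac{\eta\,\sigma_2v(E)}{E^2+\Gamma_t^2},
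\quad\eta=\frac{4\mu^2C(\mu)}{(\mu+m_t)^2}.
\label{eq:disp}
\end{equation}
For $\eta=1$ the integrand is that of (\ref{eq:spectral}) at zero energy.

The logarithmic derivative of $\eta/(\mu-M_W)^2$ with respect to $\mu$ is
\[
\frac{2L}{(\mu+M_W)(\mu+m_t)}-\frac{4M_W^2}{\mu(\mu^2+2M_W^2)} .
\]
It is negative for $M_W\le\mu\le m_t$, because $2\mu\le\mu+m_t$, $\mu^2+2M_W^2\le(\mu+M_W)^2$ and $m_t^2<5M_W^2$. Therefore $\eta\ge(1-E/L)^2$.

We now set $T=m/20$, so that $\Gamma_t^2/T^2<0.031$ and $T/L<0.0937$. For $E\le85$~GeV,
\begin{multline}
\frac{(E^2+\Gamma_t^2)P_T(E)}{\eta}\\
\le2T\max_{0\le y\le9.86}\frac{(y^2+0.031)\erfc\sqrt y}{(1-0.0937\,y)^2}<0.56\,T .
\label{eq:sup}
\end{multline}
Any value $E/T>9.86$ in this range is covered by the endpoint, since $E/L<0.0937\times9.86$ and the numerator decreases there. The maximum is $0.278$, at $y\simeq2.1$.

It remains to bound the part of $J_2$ with $E>85$~GeV. The logarithmic derivative of $\sigma_2v/\sqrt{E-\Delta}$ is at most $(\frac18+\frac56)/m_t<1/m_t$. Hence $P_T\,\sigma_2v$ equals $\sqrt{E-\Delta}\,e^{-19E/m_t}$ times a nonincreasing function. Since $\Delta\le45$~GeV, the fraction of $J_2$ above $85$~GeV is at most
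\[
\frac2{\sqrt\pi}\int_{4.4}^\infty\sqrt z\,e^{-z}\,dz<0.033 .
\]
Together with (\ref{eq:disp}) and (\ref{eq:sup}), this gives
\begin{equation}
J_2\le1.82\,\frac{T}{\Gamma_t}\,(\sigma_3v)_0<12.1\,(\sigma_3v)_0 .
\label{eq:topbound}
\end{equation}

Exact kinematics and the running width thus raise the coefficient of $T/\Gamma_t$ from $1.19$ to at most $1.82$. If the coupling is fixed by requiring that the two-body $s$-wave rate give the observed abundance, the present rate exceeds $1.3\times10^{-27}\,\cms$. For a heavy mediator, the spin-$0$ case is the $s$-wave part of the Majorana top-portal model of \cite{Delgado}, where the present-day signal was taken to be absent. We find that it is suppressed by at most about one order of magnitude.

Unlike (\ref{eq:A}), inequality (\ref{eq:topbound}) bounds $J_2$ and not $J$. In the threshold approximation the difference is controlled by (\ref{eq:B}). We have not proved the analogous statement with a running top width, nor combined that width with toponium effects.

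\section{Conclusions}
The width of the annihilation products limits how much the $s$-wave rate can fall between freeze-out and today. In the threshold approximation we proved this for arbitrary final-state interactions, with the optimal coefficient of $T/\Gamma$. We also found an optimal, width-independent bound on the off-shell correction to the freeze-out rate in terms of the present rate. For the singlet scalar and the bino, bounds of the same order hold with exact final-state kinematics.

These results assume a standard cosmology and vacuum cross sections, and they apply to the $s$-wave part of the rate. They do not constrain an abundance set by $p$-wave annihilation or by coannihilation, and a much narrower state near threshold lowers the floor in proportion to its width. With these exceptions, a sensitivity of about $10^{-27}\,\cms$ to the relevant final states would test thermal dark matter near the $W$, $Z$ and top thresholds, from below as well as from above.

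\end{document}
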